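# Stability of heterotic strings in deformed Gödel/AdS₃ spacetimes and the approach to closed timelike curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact tree-level stability domain of the heterotic Gödel/AdS₃ background combined with its gravitational deformation, for a magnetic field anywhere in the Cartan subalgebra of one $E_8$. The analysis covers long and short strings of every charge, spin and level. The absence of closed timelike curves turns out to be necessary but not sufficient. Stability is equivalent to two explicit inequalities, one of Hagedorn type and one of Nielsen–Olesen type. As a result, the stable domain touches the acausal region only at AdS₃ itself. When both $E_8$ factors are used, the limits of stable backgrounds form a subset of the chronology threshold which has measure zero but is not empty. We also find that the causal backgrounds are smooth, with no ring singularity.

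## 1. Introduction

Exact worldsheet models allow one to test whether string theory protects chronology [1] beyond the low energy approximation. Israël [2] realized a family of Gödel spacetimes as a magnetic deformation of heterotic AdS₃, further studied in [3], and found tachyonic long strings. He then added a $J^3\bar J^3$ deformation and observed that neutral long strings acquire real energies precisely when the closed timelike curves (CTC's) disappear. He proposed the limiting background as the endpoint of the instability.

This correspondence has since been extended. Chakraborty, Giveon and Kutasov [4] established it for long strings in the $T\bar T+J\bar T+T\bar J$ deformations of the massless BTZ background. They also noted that the Neveu–Schwarz ground state becomes tachyonic at large $T\bar T$ coupling. Apolo and Song [5] treated the corresponding deformations of black holes and of global AdS₃. In null-gauged models, consistency of the spectrum is again tied to the absence of CTC's [6]. A different proposal is due to Costa, Herdeiro, Penedones and Sousa [7]. On the basis of a flat orbifold, they conjectured that winding strings condense *before* closed null curves form.

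In this paper we solve the linear stability problem of the model of [2], and of its extension to eight magnetic parameters. Some backgrounds without CTC's are unstable, including the endpoint proposed in [2]. Charged winding strings become tachyonic while the would-be CTC's are still spacelike and of string size. The spectral part of the mechanism of [7] therefore holds here, for contractible curves.

Both kinds of instability that we meet have known relatives. Magnetic instabilities of Nielsen–Olesen type [8] were found in exact string backgrounds in [9]. Winding tachyons of the heterotic string on a supersymmetry-breaking circle were mapped in [10]. What is new is the exact stability domain and its position relative to the acausal region.

Section 2 describes the backgrounds, and section 3 lists all their tachyons. The stability domain is obtained in section 4. Section 5 treats magnetic fields in the full Cartan subalgebra, and section 6 contains the conclusions. The estimates which exclude further tachyons are in appendices A and B.

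## 2. The deformed Gödel/AdS₃ solution

### 2.1 The worldsheet theory

We consider the $E_8\times E_8$ string on AdS₃$\times S^3\times T^4$, with $\alpha'=1$, the diagonal $SU(2)$ invariant and no Wilson lines on $T^4$. The K3 orbifold of [2] is treated in section 4.3. The supersymmetric left-moving $SL(2,\mathbb R)$ has level $k\geq4$, and the bosonic right-moving one has level $k+2$. The integer called $k$ in [2] is our $k-2$.

We take the undeformed spectrum from [11, 12, 2]. A state is obtained by $w$ units of spectral flow from an affine representation of spin $j$. Before the flow it has levels $N,\bar N$ and charges $m,\bar m$ under $J^3,\bar J^3$, fermions included. Its gauge charge is $Q\in\Lambda=E_8\oplus E_8$. The remaining weights, from $S^3\times T^4$ and the gauge oscillators, are $h,\bar h\geq0$. In the Ramond sector $h$ is measured from the value $c/24$.

The charges after the flow, the energy and the angular momentum are
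$$M=m+\tfrac k2w,\qquad \bar M=\bar m+\tfrac{k+2}2w,\qquad E=M+\bar M,\qquad \ell=M-\bar M .$$
In the NS sector $\ell$ is an integer and
$$L_0=\frac{-j(j-1)+m^2-M^2}{k}+N+h,$$
$$\bar L_0=-\frac{j(j-1)}k+\frac{\bar m^2-\bar M^2}{k+2}+\bar N+\bar h+\frac{Q^2}2 .$$

Abelian current-current deformations act as pseudo-orthogonal transformations of the normalized charges [2, 12]. We first boost $\sqrt{2/k}\,M$ and $\sqrt{2/(k+2)}\,\bar M$ with rapidity $\eta$. We then rotate the new left charge with $\hat e\cdot Q$ by an angle $\zeta$, where $\hat e$ is a unit vector of the Cartan subalgebra. This preserves $L_0-\bar L_0$, and it replaces $M^2$ in $L_0$ by $(AM-\beta\ell-\gamma\cdot Q)^2$, with
$$A=\cos\zeta\,(\cosh\eta+\varepsilon\sinh\eta),\qquad \beta=\varepsilon\cos\zeta\sinh\eta,\qquad \gamma=\sqrt{k/2}\,\sin\zeta\;\hat e .\tag{2.1}$$
Here $\varepsilon=\sqrt{k/(k+2)}$. These coefficients satisfy
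$$A^2-2A\beta-\tfrac2k(\beta^2-\gamma^2)=1 .\tag{2.2}$$

Our moduli space is $\eta\geq0$, $0\leq\zeta<\pi/2$, with $\hat e$ arbitrary. The parameters of [2] are $\lambda=e^{-\eta}$ and $\cos^2\zeta=1/(1+2H^2)$. The Gödel spacetimes are at $\eta=0$, and AdS₃ is the point $\eta=\zeta=0$.

### 2.2 Background fields and causal structure

Following [13], we read the background from the action of $L_0$ on unflowed primaries. On wavefunctions proportional to $e^{-iEt+i\ell\phi}$, the Casimir $4j(j-1)$ is the Laplacian of unit AdS₃. Set $\tau=\tanh^2\rho$ and $B=A-2\beta$, so that $0<B\leq A$. Up to a constant,
$$4kL_0=-\frac1{\sinh2\rho}\,\partial_\rho\sinh2\rho\,\partial_\rho+\frac{(\tau E+\ell)^2}{\tau}-(AE+B\ell-2\gamma\cdot Q)^2 .$$
The quadratic terms give the inverse metric and the gauge field. The radial measure gives $e^{-2\Phi}\sqrt{-g}\propto\sinh2\rho$. Hence
$$ds^2=k\left[d\rho^2+\frac{\tau(B\,dt+A\,d\phi)^2-(dt+\tau\,d\phi)^2}{(A-B\tau)^2}\right],$$
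$$\mathcal A=2\gamma\,\frac{dt+\tau\,d\phi}{A-B\tau},\qquad e^{-2\Phi}\propto A\cosh^2\rho-B\sinh^2\rho .\tag{2.3}$$
For $A=B$ this is the Gödel metric of [2]. For $AB=1$ it is the $J^3\bar J^3$ background of [12].

*These backgrounds are smooth.* Indeed $A-B\tau>0$ everywhere, and the coordinate $\phi+Bt/A$ exhibits regularity at $\rho=0$. At large $k$ one has $A=\cos\zeta/\lambda$ and $B=\lambda\cos\zeta$. Our $g_{\phi\phi}$ then agrees with that of [2], except that its denominator is the square of $1+\lambda^2+(1-\lambda^2)\cosh2\rho$. The $\cosh$ term has the opposite sign in [2], and this produces the singular ring reported there.

From (2.3),
$$g^{tt}=\frac{\tau-A^2}{k},\qquad g_{\phi\phi}=\frac{k\tau(A^2-\tau)}{(A-B\tau)^2}.$$
If $A<1$, the $\phi$ circles with $\tau>A^2$ are CTC's. If $A\geq1$, then $t$ is a time function and there are no CTC's. If $A>1$, causal curves obey $(d\rho/dt)^2\leq1/(A^2-1)$, so the spacetime is globally hyperbolic. We call the locus $A=1$, $\beta>0$ the *chronology threshold*.

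For $A\geq1$, AdS₃ excepted, we have $\beta>0$. The proper radius of the $\phi$ circle and the Wilson line at $\rho=\infty$ are then
$$R=\frac{\sqrt{k(A^2-1)}}{2\beta},\qquad y=\frac\gamma\beta .\tag{2.4}$$
The threshold is $R=0$. Equations (2.1) and (2.2) give
$$D\equiv2R^2+y^2-1=\frac{kA}{\beta}>2k,\qquad 1-\frac1{A^2}=\frac{4kR^2}{D^2}.\tag{2.5}$$
Conversely, (2.5) and (2.1) can be solved for the moduli whenever $D>k(1+1/\varepsilon)$ and $D>2\sqrt k\,R$.

## 3. The string spectrum and its tachyons

### 3.1 The mass-shell condition

Write $j=\frac12+u$, $n=\ell+\frac w2$, and
$$\kappa^2=1-\frac1{2k}.$$
The left-moving mass-shell condition is
$$F\equiv-u^2+m^2-(Am+X)^2+C=0,\qquad X=\tfrac k2Aw-\beta\ell-\gamma\cdot Q .\tag{3.1}$$
Here $C=k(N+h-\kappa^2/2)$ in the NS sector, and $C=k(N+h)\geq0$ in the R sector. Level matching does not depend on $E$ or on the moduli. In the NS sector it reads
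$$\nu\equiv-2wn-Q^2=2(\bar N+\bar h-N-h)-1 .\tag{3.2}$$

A *tachyon* is a normalizable or delta-normalizable physical mode with non-real $E$. A background without tachyons is called *stable*. For long strings, $u=is$ with $s>0$, and $m$ may be complex. For short strings $m-j$ is quantized, so complex energy means complex $j$. We then impose the usual bound on its real part, $0<\operatorname{Re}u<k/2$. The lower bound is normalizability of the wavefunction $e^{-2j\rho}$, and the upper bound is its image under spectral flow.

We will see that every tachyon has $C<0$, up to conjugation. Such a state is in the NS sector, with $N=0$ and $h<\frac12$. It has no fermionic excitation, so $\bar h-h$ is an integer, necessarily non-negative. Since $Q^2$ is even and $2wn=w(2\ell+w)$, equation (3.2) implies
$$w\ \text{odd},\qquad \nu\geq2\bar N-1\geq-1 .\tag{3.3}$$
For odd $w$, using (2.5), we can write
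$$X=\frac{\beta Y}{2w},\qquad Y=2w^2R^2+S,\qquad S=(wy-Q)^2+\nu .\tag{3.4}$$

We call $(w,n,Q)$ a *basic vector* if $\nu=-1$. It is realized with $N=\bar N=h=\bar h=0$, by a flowed affine primary times the lattice vertex operator of charge $Q$. The deformation changes only the zero modes of the Cartan currents. These states therefore remain superconformal primaries, and they are not descendants. They survive the GSO projection, which keeps the NS ground state when $w$ is odd [14]. All the instabilities that we exhibit for $A\geq 1$ are of this kind.

### 3.2 Long strings

For $A\neq1$, completing the square gives
$$F=s^2+C+\frac{X^2}{A^2-1}-(A^2-1)(m-m_0)^2,\qquad m_0\in\mathbb R .$$
If $A<1$, the roots are complex for large $s$ in every sector. Thus *every background with CTC's is unstable*, in agreement with [2].

If $A>1$, complex roots require $C<0$. By (2.4) and (3.4) they occur for small $s$ if and only if
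$$Y^2<8w^2R^2(\kappa^2-2h).\tag{3.5}$$

If $A=1$, then $F$ is linear in $m$ and the energies are real. The only exception is $X=0$ with $C<0$, where every complex $m$ solves (3.1) at $s^2=-C$.

### 3.3 Short strings

Let $A\geq1$. It suffices to take the lowest weight representations with all $w\in\mathbb Z$ [11]. Write $m=u+\mu$ and $\bar m=j+\bar q$. The label $\mu$ is half-odd in the NS sector and integer in the R sector. Lowering the charge costs oscillators, so
$$N\geq\max(0,-\mu),\qquad \bar N\geq\max(0,-\bar q),\qquad \bar q=\mu-\tfrac12-n-\tfrac w2 .\tag{3.6}$$
Charge conjugation acts on the labels as
$$(w,u,\mu,\bar q,N,\bar N,\ell,Q)\to(-w-1,\ \tfrac k2-u,\ -\mu,\ -\bar q,\ N+\mu,\ \bar N+\bar q,\ -\ell,\ -Q).$$
It reverses $E$ and preserves (3.1), level matching, (3.6) and the range of $\operatorname{Re}u$. We may therefore assume $\mu\geq0$.

Equation (3.1) becomes $F_0-A^2(u-u_0)^2=0$, with
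$$u_0=-\mu(1-A^{-2})-\frac XA,\qquad F_0=2\mu u_0+\mu^2(1-A^{-2})+C .$$
There is a tachyon exactly when $F_0<0$ and $0<u_0<k/2$. This forces $C<0$, hence $\mu\geq\frac12$, and it forces $X<0$. The bound $u_0<k/2$ follows from $F_0<0$, because $2\mu u_0<-C<k/2$.

For $\beta>0$, define
$$x=\frac{2\mu}{|w|D},\qquad f(x)=|Y|\,x-2w^2R^2x^2 .$$
When $X<0$, equations (2.5) and (3.4) give
$$u_0=\frac{kf'(x)}{2|w|D},\qquad F_0=\frac k2\left(f(x)-\kappa^2+2h\right).$$
*A short string with $\mu\geq0$ is therefore a tachyon if and only if $C<0$ and*
$$wY<0,\qquad f'(x)>0,\qquad f(x)<\kappa^2-2h .\tag{3.7}$$

At the AdS₃ point, $X=kw/2$. Then $u_0=-kw/2$ is never in the allowed range, and $X\neq0$ for odd $w$. So AdS₃ is stable, as it should be.

## 4. The stability domain

### 4.1 The criterion

Let $d(y)$ be the distance from $y$ to $\Lambda$. In this section $\hat e$ lies in the Cartan subalgebra of one $E_8$. The Voronoi cell of $E_8$ is defined by $y\cdot\alpha\leq1$ for all roots $\alpha$, and it lies in the unit ball [15]. Consequently
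$$d(y)\leq1,\qquad |y|\leq\max_\alpha\,y\cdot\alpha .\tag{4.1}$$

**Theorem 1.** *Let $\hat e$ lie in one $E_8$. A background other than AdS₃ is stable if and only if $A>1$ and*
$$R\;\geq\;R_c(y)\equiv\frac{\kappa+\sqrt{1+\kappa^2-d(y)^2}}{\sqrt2},\tag{4.2}$$
$$\gamma\cdot\alpha\;\leq\;\beta+\frac1{4A}\qquad\text{for every root }\alpha .\tag{4.3}$$

For $y=0$ and $k\to\infty$, $R_c$ reduces to the heterotic Hagedorn radius $1+1/\sqrt2$. Condition (4.3) is the stability bound for the charged gauge bosons.

We prove necessity now. For sufficiency, note that (4.1)–(4.3) and (2.5) imply the hypotheses (A.1) of appendix A, where all tachyons are excluded.

### 4.2 The unstable modes

Since $D>2\sqrt k\,R$ and $2k\kappa^2>1$, we have
$$\frac{4R^2}{D}<2\sqrt2\,R\kappa\qquad(R>0).\tag{4.4}$$

**Winding modes.** We claim, for arbitrary $\hat e$, that *a background with $A\geq1$ and $\beta>0$ is unstable if some basic vector with $w>0$ satisfies*
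$$Y<2\sqrt2\,wR\kappa .\tag{4.5}$$

If $|Y|<2\sqrt2\,wR\kappa$, the long string is tachyonic by (3.5).

Otherwise $-1\leq Y<0$ and $|Y|\geq2\sqrt2\,wR\kappa$. Then $2R^2<1$ and $|wy-Q|<1$. Equation (2.5) gives $y^2>2k\geq8$, hence $Q^2\geq w^2+1$. The short string with $\mu=\frac12$ therefore has
$$\bar q=\frac{Q^2-1-w^2}{2w}\geq0,$$
so it exists as a flowed primary. For this state $x=1/(wD)$. We have $f'(x)=|Y|-4wR^2/D>0$ by (4.4), and $f(x)\leq1/D<\kappa^2$. It is a tachyon by (3.7), which proves the claim.

Now take $w=1$, let $Q$ be a lattice point nearest to $y$, and set $n=(1-Q^2)/2$. Then $Y=2R^2+d^2-1$. For $R>0$, inequality (4.5) is exactly $R<R_c(y)$, so (4.2) is necessary.

On the threshold $R=0$, inequality (4.5) holds if $d<1$. If $d=1$, then $X=0$ and we are in the exceptional case of section 3.2. Hence $A>1$ is necessary.

**Gauge bosons.** Assume (4.2), and take the basic vector $(w,n,Q)=(-1,\frac12,-\alpha)$ with $\mu=\frac12$. It has $\bar q=0$ and $x=1/D$. Moreover
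$$Y=2R^2+(y-\alpha)^2-1\geq2\sqrt2\,R\kappa .$$
Thus $wY<0$, and $f'(x)>0$ by (4.4). Using (2.5),
$$f(1/D)-\kappa^2=\frac1D\left(\frac1{2A\beta}+\alpha^2-2y\cdot\alpha\right).\tag{4.6}$$
Since $\alpha^2=2$, this is negative exactly when (4.3) fails for $\alpha$. The state is then a tachyon. Its conjugate has $w=0$ and belongs to the ten-dimensional gauge multiplet. This completes the proof of necessity.

### 4.3 Consequences for chronology protection

By (4.1), $R_c\geq\sqrt2\,\kappa$. Since $R$ is continuous for $A\geq1$, $\beta>0$, *the closure of the stable domain meets the region $A\leq1$ only at AdS₃.* In particular the limiting background $A=1$ proposed in [2] is unstable for every $H\neq0$.

Consider a continuous path which starts at a stable point with $A>1$, avoids AdS₃, and reaches $A=1$. Along it $R$ decreases to zero, so it crosses the layer $1/\sqrt2<R<R_c(y)$. In this layer the basic vector used above has $0<Y<2\sqrt2\,R\kappa$. *The path therefore meets long string tachyons while the spacetime is still smooth and globally hyperbolic.* This conclusion does not depend on the treatment of complex $j$.

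A stronger gravitational deformation does stabilize every Gödel background. As $\eta\to\infty$ at fixed $\zeta$,
$$R^2\to\frac{k(1+\varepsilon)^2}{4\varepsilon^2}>4>R_c^2,$$
and $\beta\to\infty$ at fixed $\gamma$. Both (4.2) and (4.3) then hold.

Finally, consider the $T^4/\mathbb Z_2$ model of [2]. There $\hat e=e_1=(1,0^7)$ lies in the unbroken $SO(12)$. Twisted NS states have $h\geq\frac12$ and cannot be tachyonic. Untwisted states form a subset of those on $T^4$. The charges needed in section 4.2 are even multiples of $e_1$ and the root $e_1+e_2$, and all of them survive the projection. Theorem 1 thus applies to this model, with
$$d(y)=\operatorname{dist}(|y|,2\mathbb Z),\qquad \max_\alpha\gamma\cdot\alpha=\sqrt{k/2}\,\sin\zeta .$$

## 5. Can a stable background reach the threshold?

We return to $T^4$ and let $\hat e$ range over the whole Cartan subalgebra. Now $d(y)$ can be as large as $\sqrt2$, and the wall (4.2) can have gaps. We parameterize the threshold by $y\in\mathbb R^{16}$.

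**Theorem 2.** *The points of the threshold which are limits of stable backgrounds form a closed subset of Lebesgue measure zero. This subset is not empty: if $y\in(e_1,e_1)+\Lambda$ and $|y|\geq16k$, the background $(y,R)$ is stable for every $R\geq0$.*

These lines join the threshold to AdS₃, which is reached as $R\to\infty$. The restriction to one $E_8$ in section 4.3 therefore cannot be dropped. The lines are analogues of the tachyon-free interpolation to the $O(16)\times O(16)$ string [10]. Their stability is proved in appendix B.

For the first statement we use geodesic flow on the moduli space, an idea applied to Melvin models in [16]. Let $U$ be the union of the open balls $|wy-Q|<1$ over all basic vectors with $w>0$. If $y\in U$, some basic vector has $Y<0$ near the threshold point $(y,0)$. By (4.5) and section 3.2, a whole neighbourhood of this point is unstable. It remains to show that $U$ has full measure.

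The triples $(w,n,Q)$ with $w\in\mathbb Z$, $n\in\mathbb Z+\frac w2$ and $Q\in\Lambda$ form an integral lattice $L$ for the norm $2wn+Q^2$. Its signature is $(17,1)$, and its vectors of norm one are the basic vectors. The unit timelike vectors
$$\xi(y,R)=\frac1{\sqrt2R}\left(1,\ -R^2-\tfrac12y^2,\ y\right)$$
identify $(y,\sqrt2R)$ with the upper half-space model of hyperbolic space $\mathbb H^{17}$. A basic vector $v$ satisfies $v\cdot\xi=-Y/(2\sqrt2\,wR)$. Its orthogonal hyperplane is thus the hemisphere $Y=0$, which lies above the ball $|wy-Q|<1$.

The automorphisms of $L$ which preserve the future cone permute these hemispheres. They act on $\mathbb H^{17}$ with finite covolume [17], so the geodesic flow on the quotient is ergodic [18]. Almost every geodesic ray therefore has dense image in the unit tangent bundle of the quotient.

Rays with the same endpoint are asymptotic. Hence the vertical ray ending at $y$ has dense image for almost every $y$. A dense ray crosses the image of a hemisphere transversally, because this is an open condition. The vertical line above such a $y$ therefore meets some hemisphere, which means $y\in U$.

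## 6. Discussion and conclusions

The criterion $A\geq1$ of [2] decides whether there are CTC's, and whether highly excited long strings have complex energies. It does not decide stability. For a magnetic field in one $E_8$, the exact answer is given by (4.2) and (4.3).

The first condition is set by long strings whose gauge charge is the lattice point nearest to the asymptotic Wilson line. They are invisible in an analysis of neutral states: the neutral basic vector with $w=1$ has $Y=D$ and never satisfies (3.5). These charged strings become tachyonic while the asymptotic circle still has radius at least $\sqrt2\,\kappa$. The second condition is set by short strings, which are not protected by being localized. With both $E_8$ factors, an instability precedes the CTC's at almost every point of the threshold, though not at every point.

Our results concern the free string spectrum. They do not identify the endpoint of the condensation, and they do not include loop effects in these non-supersymmetric backgrounds. We have also not turned on deformations involving the currents of $S^3$ or $T^4$. Some of these preserve supersymmetry, and it would be interesting to know whether they open further routes to the threshold.

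## Appendix A. Absence of other tachyons

We show, for arbitrary $\hat e$, that a background with $A>1$ is stable if
$$R\geq\sqrt2\,\kappa,\qquad 2R^2+d^2-1\geq2\sqrt2\,R\kappa,\qquad |y|\leq1+\frac D{4k},\qquad\text{and (4.3) holds}.\tag{A.1}$$
By section 3 we need only consider states obeying (3.3). For these $S\geq-1$, so $Y>0$.

**Step 1: long strings.** For $|w|=1$ we have $Y\geq2R^2+d^2-1\geq2\sqrt2\,R\kappa$. For $|w|\geq3$, put $z=\sqrt2|w|R\geq6\kappa$. Then $Y\geq z^2-1\geq2\kappa z$. In both cases (3.5) fails.

**Step 2: constraints on a short tachyon.** Suppose that (3.7) holds. Since $Y>0$, the flow number is negative. We reverse the signs of $(w,n,Q)$, which leaves $\nu$, $S$ and $Y$ unchanged, so that from now on $w>0$. The condition $\bar q\geq-\bar N$ in (3.6) becomes
$$Q^2+\nu\leq w(2\mu+w-1+2\bar N).$$
Together with (3.3), this gives
$$Q^2\leq w(2\mu+w)+(w-1)\nu .\tag{A.2}$$
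Also
$$f(x)=x\left[S+2w^2R^2(1-x)\right].\tag{A.3}$$
From $f'(x)>0$ we get $2w^2R^2x^2<f(x)<\kappa^2$, so $x<\frac12$. We now derive the contradiction $f(x)\geq\kappa^2$.

**Step 3: $w\geq3$.** The Cauchy–Schwarz inequality and (A.2) give
$$wy^2\leq\frac{Q^2}{w-1}+(wy-Q)^2\leq\frac{w(2\mu+w)}{w-1}+S .$$
Therefore $wD\leq2wR^2+S+w(2\mu+1)/(w-1)$, and
$$2\mu(S+w^2R^2)-wD\geq(2\mu-1)\left(S+w^2R^2-\frac w{w-1}\right)+w\left((w-2)R^2-\frac2{w-1}\right).$$
Both terms on the right are non-negative, since $R\geq1$ and $S\geq-1$. Using $x<\frac12$ in (A.3), we conclude that
$$f(x)\geq\frac{2\mu(S+w^2R^2)}{wD}\geq1 .$$

**Step 4: $w=1$.** By (A.2), $x\geq x_0\equiv\max(1,Q^2-1)/D$. The function $f$ increases on $[0,x]$, and $\nu\geq-1$. Hence
$$f(x)\geq f_0\equiv x_0\left[(y-Q)^2-1+2R^2(1-x_0)\right],\qquad x_0<\tfrac12 .$$

If $Q^2\leq2$, then $f_0-\kappa^2$ is the right side of (4.6) with $\alpha$ replaced by $Q$. It is positive for $Q=0$, and non-negative for a root by (4.3).

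If $Q^2\geq4$, we substitute $2R^2=D+1-y^2$ and $x_0D=Q^2-1$, and find
$$f_0=(Q-x_0y)^2+x_0(1-x_0)-1 .$$
There are two ranges to consider.

- Let $|Q|>14$. Since $y^2\leq D$, we have $x_0^2y^2\leq x_0(Q^2-1)<Q^2/2$. Then $|Q-x_0y|>14(1-1/\sqrt2)>4$, so $f_0>1$.

- Let $2\leq|Q|\leq14$. By (A.1), $x_0|y|\leq x_0+(Q^2-1)/4k$. Since $|Q|+2\leq4k$, we also have $|Q|-(Q^2-1)/4k\geq c$, where $c=2-3/(4k)$. Thus $|Q-x_0y|\geq c-x_0>0$, and
$$f_0\geq c^2-(2c-1)x_0-1\geq c^2-c-\frac12=\kappa^2+\frac12-\frac7{4k}+\frac9{16k^2}>\kappa^2 .$$

The last inequality uses $k\geq4$. Every case contradicts (3.7), so the background is stable.

## Appendix B. The stable lines

Let $y\in(e_1,e_1)+\Lambda$ with $|y|\geq16k$. Then $D>k(1+1/\varepsilon)$ and $D>2\sqrt k\,R$ for all $R\geq0$, so the whole line lies in the moduli space.

The vector $e_1$ is at distance one from $E_8$, and $2e_1\in E_8$. Hence $(wy-Q)^2\geq2$ for all odd $w$ and all $Q\in\Lambda$. Every state obeying (3.3) therefore has $S\geq1$.

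**Large radius, $R\geq\sqrt2\,\kappa$.** The second condition in (A.1) holds because $d^2=2$. Next, $D\geq y^2\geq16k|y|$, which gives the third. Finally, (2.5) and $D\geq2R^2$ give
$$\frac1{4A\beta}=\frac D{4k}-\frac{R^2}D\geq4|y|-\frac12 .$$
Since $y\cdot\alpha\leq\sqrt2\,|y|$, condition (4.3) follows. Appendix A then shows that the background is stable.

**Small radius, $0\leq R<\sqrt2\,\kappa$.** We have $Y\geq2w^2R^2+1\geq2\sqrt2|w|R$ and $Y\neq0$, so no long string is tachyonic.

Suppose that a short string satisfies (3.7). Since $Y>0$, we may reverse signs as in step 2, and (A.2) and (A.3) hold. The function $f$ increases on $[0,x]$, and $f(1)=S\geq1$. Hence $x<1$ and $xS\leq f(x)<\kappa^2$. It follows that
$$\frac1{wD}\leq x<\kappa^2,\qquad S<\frac{\kappa^2}x .$$

Let $\nu_+=\max(\nu,0)$. Insert $2\mu=wDx$ in (A.2) and use the triangle inequality:
$$w|y|\leq|Q|+|wy-Q|\leq w\sqrt{xD}+w+\sqrt{(w-1)\nu_+}+\sqrt{S-\nu}\, .$$
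By Cauchy–Schwarz, the last two terms sum to at most $\sqrt{w(S+1)}\leq\sqrt{wS}+w$. Therefore
$$|y|<\sqrt{xD}+\frac\kappa{\sqrt{wx}}+2 .$$
The right side is convex in $\sqrt x$. At both ends of the interval $1/(wD)\leq x\leq\kappa^2$ it equals $\kappa\sqrt D+w^{-1/2}+2$. Since $D<y^2+3\leq(|y|+1)^2$, we obtain $(1-\kappa)|y|<4$. But $1-\kappa>1/(4k)$, so $|y|<16k$, contrary to our assumption. This completes the proof of theorem 2.
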